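# A short proof of the Bansaye–Vatutin theorems on heavy-tailed random walks conditioned by their minimum and final value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansaye and Vatutin found the asymptotic probability that a heavy-tailed random walk with negative drift stays above a fixed level and ends in a bounded set. They also described the walk conditioned on this event. We derive both theorems from one computation, using the strong law of large numbers, Markov's inequality and dominated convergence. The proof needs no local limit theorem, large deviation theorem or transform. It works for every tail index $\beta>1$, without a second moment.

## 1. The theorems

Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the $X_i$ are independent copies of an integrable variable $X$ with $\mathbf EX=-a<0$. Assume that $\mathbf P(X>t)$ is regularly varying with index $-\beta$, where $\beta>1$. Assume also that for every $\Delta>0$,

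$$
\mathbf P(t<X\le t+\Delta)\sim\Delta f(t)\quad(t\to\infty),\qquad\text{where } f(t)=\frac{\beta\,\mathbf P(X>t)}{t}. \tag{1}
$$

Put $b_n=f(an)$, $L_n=\min_{1\le k\le n}S_k$ and $M_n=\max_{1\le k\le n}S_k$, with $L_0=+\infty$, $M_0=-\infty$ and $M_\infty=\sup_{k\ge1}S_k$. For $z\ge0$ let

$$
U(z)=1+\sum_{k\ge1}\mathbf P(M_k<0,\ S_k\ge-z),\qquad
V(-z)=1+\sum_{k\ge1}\mathbf P(L_k\ge0,\ S_k<z).
$$

**Theorem 1.** *For $x\ge0$, as $n\to\infty$,*

$$
\mathbf P(S_n<T,\ L_n\ge-x)\sim b_nU(x)\int_0^{x+T}V(-z)\,dz\qquad(T>-x), \tag{2}
$$

$$
\mathbf P(S_n>T,\ M_n<x)\sim b_nV(-x)\int_0^{x-T}U(z)\,dz\qquad(T<x). \tag{3}
$$

For the second theorem, fix $x\ge0$ and $T>-x$, and write
$$D_n=\{L_n\ge-x,\ S_n\le T\}.$$
Under $\mathbf P_y$, let $S'$ be a walk started at $y$ with steps distributed as $-X$, and let $L'_\infty$ be its overall minimum. Define

$$
\theta=\int_{-x}^T\mathbf P_y(L'_\infty\ge-x)\,dy,\qquad
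\mu(dy)=\theta^{-1}1_{[-x,T]}(y)\,\mathbf P_y(L'_\infty\ge-x)\,dy,
$$

$$
\pi_j=\frac{\mathbf P(L_{j-1}\ge-x)}{\sum_{k\ge0}\mathbf P(L_k\ge-x)}\qquad(j\ge1).
$$

**Theorem 2.** *The numbers $\pi_j$ are positive and sum to $1$. For each $j\ge1$ the following hold as $n\to\infty$.*

*(i) $\mathbf P(X_j\ge an/2\mid D_n)\to\pi_j$.*

*(ii) Let $F:\mathbb R^j\to\mathbb R$ and $F_n:\mathbb R^{n+1}\to\mathbb R$ be measurable and uniformly bounded, with*

$$
\lim_{u\to0}\ \sup_{n,\,s_0,\dots,s_n}\big|F_n(s_0+u,\dots,s_n+u)-F_n(s_0,\dots,s_n)\big|=0. \tag{4}
$$

*Then*

$$
\begin{aligned}
&\mathbf E\big[F(S_0,\dots,S_{j-1})F_{n-j}(S_j,\dots,S_n)\mid D_n,\ X_j\ge an/2\big]\\
&\quad-\mathbf E\big[F(S_0,\dots,S_{j-1})\mid L_{j-1}\ge-x\big]
\int\mathbf E_y\big[F_{n-j}(S'_{n-j},\dots,S'_0)\mid L'_\infty\ge-x\big]\,\mu(dy)\to0 .
\end{aligned}
$$

**Corollary 3.** *Let $\varkappa_n=\inf\{i\ge1:X_i\ge an/2\}$. Then $\mathbf P(\varkappa_n=j\mid D_n)\to\pi_j$. If $\sigma^2=\operatorname{Var}X<\infty$, the law of $(X_{\varkappa_n}-an)/\sqrt n$ given $D_n$ converges to $\mathcal N(0,\sigma^2)$.*

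For $\beta>2$ and finite variance, these are Theorems 1 and 2 and Corollary 3 of Bansaye and Vatutin [BV]. Three points of notation should be mentioned.

- The condition $T>-x$ in Theorem 2 is implicit in [BV], since $\mu$ is undefined otherwise.
- The integral in (ii) is written $\mathbf E_\mu[\,\cdot\mid L'_\infty\ge-x]$ there; see Step 2 of their proof.
- Our $\pi_j$ is the one obtained in Step 4 of their proof. The formula in their Corollary 3 (arXiv version) has a misprinted sign and index.

## 2. Earlier work and what is new

**Earlier work.** Durrett [D] showed that a heavy-tailed walk conditioned only on its minimum makes one early big jump.

In [BV], Theorem 1 is deduced from a local large deviation theorem, using Baxter's identity, the Chover–Ney–Wainger theorem and the continuity theorem for Laplace transforms. Theorem 2 has a separate proof. That proof uses the asymptotics of $\mathbf P(L_n\ge-x)$, localises the jump to a window of width $O(\sqrt n)$, and establishes an equicontinuity estimate through Stone's local limit theorem.

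Denisov, Vatutin and Wachtel [DVW] treat wider ranges of endpoints, for steps that are lattice or have a subexponential density. For Lévy processes with tail index greater than $1$, Cui, Wu and Xu [CWX] prove an analogue of (2) that is uniform in the endpoint, and Wu and Xu [WX] prove related conditional limit theorems. Their approach rests on excursion theory and local large deviation estimates. These papers go further in directions that we do not pursue.

Armendáriz and Loulakis [AL] start from local large deviation asymptotics and show that conditioning on the sum asymptotically affects only the largest step. Kortchemski [K] combines this with cyclic shifts to study excursions of downward skip-free walks.

**What is new.** The contribution is a proof that uses none of these tools or results. We condition on all steps except the big one, and read the steps after it *backwards from time $n$*. The whole path constraint then says that $S_n$ lies in an interval, and this interval **does not depend on $n$** once $n$ is large. Hypothesis (1) gives the probability of that event directly.

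This yields (2), (3) and Theorem 2 together. It requires no estimate for two big jumps and no analysis at scale $\sqrt n$. The assumptions $\beta>2$ and $\mathbf EX^2<\infty$ of [BV] are therefore not needed for either theorem.

The two supporting lemmas use known ideas, and we prove them in full. Lemma 4 is classical duality [F, Ch. XII]. Lemma 5 combines the truncation method of Fuk and Nagaev [FN] with a summable bound that also appears in [BV, §4]. Splitting at the first large step is standard; see [BHM] for a closely related use.

## 3. Preliminaries

The function $f$ is nonincreasing and regularly varying with index $-\beta-1$. By the basic properties of such functions [BGT, §§1.2–1.3], we have $b_n=n^{-\beta-1+o(1)}$, and $f(t_n)/b_n\to(\gamma/a)^{-\beta-1}$ whenever $t_n/n\to\gamma>0$.

Hypothesis (1) enters only through two consequences. First, for every bounded interval $I$, of length $|I|$,

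$$
b_n^{-1}\mathbf P(X-t_n\in I)\to|I|\qquad\text{whenever }t_n/n\to a. \tag{5}
$$

For $I=(u,v]$ this is (1), and other intervals follow by squeezing.

Second, for $\gamma,c>0$ there is a constant $C$ such that, for all large $n$,

$$
\sup_{t\in\mathbb R}\mathbf P(X\ge\gamma n,\ |X-t|\le c)\le Cb_n. \tag{6}
$$

Indeed, this event places $X$ in an interval $(s,s+2c+1]$ with $s\ge\gamma n-1$. By (1), its probability is at most $2(2c+1)f(\gamma n-1)$ for large $n$.

**Lemma 4.** *The number $q=\mathbf P(M_\infty<0)$ is positive, and for $z\ge0$,*

$$
\mathbf P(M_\infty<z)=qV(-z),\qquad \sum_{n\ge0}\mathbf P(L_n\ge-z)=\frac{U(z)}q<\infty .
$$

*Proof.* Since $S_n\to-\infty$, the sequence $(S_n)_{n\ge0}$ attains its maximum for a last time. This time is $k$ exactly when $S_i\le S_k$ for all $i<k$, and $S_i<S_k$ for all $i>k$. The second condition is independent of the first $k$ steps and has probability $q$. Reversing the first $k$ steps preserves $S_k$ and turns the first condition into $L_k\ge0$. Summing over $k$ gives

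$$
1=q\sum_{k\ge0}\mathbf P(L_k\ge0)\qquad\text{and}\qquad \mathbf P(M_\infty<z)=qV(-z).
$$

Splitting $S_0,\dots,S_n$ at its first minimum gives, in the same way,

$$
\mathbf P(L_n\ge-z)=\sum_{k=0}^n\mathbf P(M_k<0,\ S_k\ge-z)\,\mathbf P(L_{n-k}\ge0).
$$

The sum of this over $n\ge 0$ is $U(z)/q$. It is finite because $\mathbf P(X\ge z)\,\mathbf P(L_n\ge-z)\le\mathbf P(L_{n+1}\ge0)$ and $\mathbf P(X\ge z)>0$. ∎

The next lemma reduces the problem to a big jump at a fixed time. Put

$$
\varepsilon=\frac{\beta-1}2,\qquad \delta=\frac{a\varepsilon}{\beta+2}<\frac a2,\qquad J_n=\inf\{i\ge1:X_i\ge\delta n\}.
$$

**Lemma 5.** *Let $c>0$ and let $H_n\subset\{L_n\ge-c,\ S_n\le c\}$ be events. If $b_n^{-1}\mathbf P(H_n,\,J_n=j)\to p_j$ for each $j\ge1$, then $b_n^{-1}\mathbf P(H_n)\to\sum_{j\ge1}p_j$.*

*Proof.* Condition on all steps except $X_j$ and apply (6). For all large $n$ and all $j\le n$,

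$$
\mathbf P(H_n,\,J_n=j)\le\mathbf P(L_{j-1}\ge-c,\ X_j\ge\delta n,\ |S_n|\le c)\le Cb_n\,\mathbf P(L_{j-1}\ge-c).
$$

By Lemma 4 and dominated convergence, $b_n^{-1}\mathbf P(H_n,\,J_n\le n)\to\sum_jp_j$.

It remains to treat $J_n>n$. Let $h=\varepsilon\log(1+\delta n)/(\delta n)$, which tends to $0$. Concavity of the logarithm gives $e^{ht}\le(1+t)^\varepsilon$ for $0\le t\le\delta n$. Hence, on $\{X<\delta n\}$,
$$|e^{hX}-1|/h\le|X|(1+X^+)^\varepsilon .$$
The right side is integrable because $1+\varepsilon<\beta$. By dominated convergence,

$$
\mathbf E[e^{hX};X<\delta n]\le1+\mathbf E[e^{hX}-1;X<\delta n]=1-(a+o(1))h .
$$

Markov's inequality now gives

$$
\begin{aligned}
\mathbf P(S_n\ge-c,\ J_n>n)&\le e^{hc}\big(\mathbf E[e^{hX};X<\delta n]\big)^n\\
&\le e^{hc-(a+o(1))nh}=n^{-\beta-2+o(1)}=o(b_n).\qquad∎
\end{aligned}
$$

## 4. The main computation

Fix $j\ge1$. Let $W=(W_k)_{k\ge0}$ be a copy of the walk, independent of $X_1,\dots,X_j$. For each $n>j$, realise $X_n,X_{n-1},\dots,X_{j+1}$, in this order, as the first $n-j$ steps of $W$. For each $n$ this gives $(S_0,\dots,S_n)$ its correct law, and

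$$
S_{n-k}=S_n-W_k\quad(0\le k\le n-j),\qquad S_n=X_j-t_n, \tag{7}
$$

where $t_n=-S_{j-1}-W_{n-j}$.

The $\sigma$-field $\mathcal G=\sigma(X_1,\dots,X_{j-1},W)$ is the same for all $n$ and is independent of $X_j$. By the strong law, almost surely $t_n/n\to a$ and $W_k\to-\infty$. In particular, the running maximum of $W$ is eventually constant.

Let $B_n$ be any one of the three events $\{J_n=j\}$, $\{X_j\ge an/2\}$ and $\{\varkappa_n=j\}$. Each implies $X_j\ge\delta n$.

**Lemma 6.** *Let $I_n\subset[-c,c]$ be $\mathcal G$-measurable intervals, possibly empty, that almost surely equal an interval $I$ for all large $n$. Let $g_n:\mathbb R\to\mathbb R$ be $\mathcal G$-measurable random functions with a common deterministic bound and modulus of continuity. Then*

$$
b_n^{-1}\,\mathbf E\big[g_n(S_n);\ S_n\in I_n,\ B_n\big]-\mathbf E\int_Ig_n(y)\,dy\to0 .
$$

*Proof.* Conditionally on $\mathcal G$, both terms are bounded by a deterministic constant, the first by (6). By bounded convergence it suffices to prove the conditional statement. So fix values of $X_1,\dots,X_{j-1}$ and $W$ for which $t_n/n\to a$ and $I_n=I$ eventually.

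For large $n$ we have $X_1,\dots,X_{j-1}<\delta n$, and $S_n\in I$ forces $X_j\ge t_n-c\ge an/2$. Thus $B_n$ holds automatically on $\{S_n\in I\}$. The first term is then $\int_Ig_n\,d\nu_n$, where $\nu_n=b_n^{-1}\mathbf P(X-t_n\in\cdot\,)$.

Given $\eta>0$, cut $I$ into finitely many intervals $K$, on each of which every $g_n$ oscillates by at most $\eta$. Then

$$
\Big|\int_Ig_n\,d\nu_n-\int_Ig_n\,dy\Big|\le\eta\big(\nu_n(I)+|I|\big)+\|g_n\|_\infty\sum_K\big|\nu_n(K)-|K|\big| .
$$

By (5), the right side tends to $2\eta|I|$. Let $\eta\to0$. ∎

### Proof of (2) and Theorem 2

Take $c=x+|T|$. By (7),

$$
D_n=\{L_{j-1}\ge-x\}\cap\{S_n\in I_n\},\qquad I_n=\Big[-x+\max_{0\le k\le n-j}W_k,\ T\Big].
$$

For large $n$, the interval $I_n$ equals

$$
I=\{y\in[-x,T]:\ y-W_k\ge-x\text{ for all }k\ge0\}.
$$

Apply Lemma 6 to

$$
g_n(y)=1_{\{L_{j-1}\ge-x\}}\,F(S_0,\dots,S_{j-1})\,F_{n-j}(y-W_{n-j},\dots,y-W_0).
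$$

Condition (4) supplies the common modulus of continuity. The process $y-W$ has the law of $S'$ under $\mathbf P_y$ and is independent of $X_1,\dots,X_{j-1}$. So Fubini's theorem gives

$$
\begin{aligned}
&b_n^{-1}\mathbf E\big[F(S_0,\dots,S_{j-1})F_{n-j}(S_j,\dots,S_n);\ D_n\cap B_n\big]\\
&\ =\mathbf E\big[F(S_0,\dots,S_{j-1});L_{j-1}\ge-x\big]
\int_{-x}^T\mathbf E_y\big[F_{n-j}(S'_{n-j},\dots,S'_0);L'_\infty\ge-x\big]\,dy+o(1).
\end{aligned}\tag{8}
$$

In particular, with $F=F_n=1$,

$$
b_n^{-1}\mathbf P(D_n\cap B_n)\to\theta\,\mathbf P(L_{j-1}\ge-x). \tag{9}
$$

Since $M_\infty$ has at most countably many atoms, Lemma 4 gives

$$
\theta=\int_0^{x+T}\mathbf P(M_\infty\le z)\,dz=q\int_0^{x+T}V(-z)\,dz>0 .
$$

Take $B_n=\{J_n=j\}$ in (9). Lemmas 5 and 4 give

$$
b_n^{-1}\mathbf P(D_n)\to\theta\sum_{k\ge0}\mathbf P(L_k\ge-x)=U(x)\int_0^{x+T}V(-z)\,dz. \tag{10}
$$

Replacing $S_n\le T$ by $S_n<T$ only removes the point $T$ from $I_n$ and $I$, which does not change the limits. This proves (2).

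Now take $B_n=\{X_j\ge an/2\}$. Dividing (9) by (10) gives Theorem 2(i). Dividing (8) by (9) gives Theorem 2(ii). The $\pi_j$ are positive and sum to $1$, because $\mathbf P(X>0)>0$ and the series in Lemma 4 converges. ∎

### Proof of (3)

Again take $c=x+|T|$. Reversing all $n$ steps shows that $\{S_n>T,\ M_n<x\}$ has the same probability as

$$
H_n=\{S_n>T,\ \ S_n-S_k<x\text{ for }0\le k<n\}\subset\{L_n\ge-c,\ S_n\le c\}.
$$

By (7), $H_n=\{S_n\in I_n\}$, where

$$
I_n=\Big(T,\ x+\min_{0\le k<j}S_k\Big)\quad\text{if }\max_{1\le k\le n-j}W_k<x,
$$

and $I_n$ is empty otherwise. These intervals are again eventually equal to an interval $I$. Lemma 6 with $g_n=1$ gives

$$
b_n^{-1}\mathbf P(H_n,\,J_n=j)\to\mathbf E|I|=\mathbf P(M_\infty<x)\int_0^{x-T}\mathbf P(L_{j-1}\ge-z)\,dz .
$$

Sum over $j$ using Lemma 5. By Lemma 4, the sum is $V(-x)\int_0^{x-T}U(z)\,dz$. ∎

### Proof of Corollary 3

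Take $B_n=\{\varkappa_n=j\}$. Dividing (9) by (10) gives the first claim.

For the second, let $\varphi$ be bounded and Lipschitz, and let $I_n$ and $I$ be as in the proof of Theorem 2. Apply Lemma 6 to $g_n(y)=1_{\{L_{j-1}\ge-x\}}\varphi\big((y+t_n-an)/\sqrt n\big)$. With $Z=1_{\{L_{j-1}\ge-x\}}|I|$, this gives

$$
b_n^{-1}\mathbf E\Big[\varphi\Big(\frac{X_j-an}{\sqrt n}\Big);\ D_n,\ \varkappa_n=j\Big]
=\mathbf E\Big[Z\,\varphi\Big(\frac{t_n-an}{\sqrt n}\Big)\Big]+o(1).
$$

The variables $Z_m=1_{\{L_{j-1}\ge-x\}}|I_m|$ converge to $Z$ in $L^1$, and $Z_m$ is independent of $t_n-t_m$ for $n>m$. Apply the central limit theorem to $t_n-t_m$ with $m$ fixed, and then let $m\to\infty$. The right side tends to $\mathbf EZ\cdot\mathbf E\varphi(\sigma N)$, where $N$ is standard normal and $\mathbf EZ=\theta\,\mathbf P(L_{j-1}\ge-x)$. Dividing by (10),

$$
\mathbf E\Big[\varphi\Big(\frac{X_{\varkappa_n}-an}{\sqrt n}\Big)1_{\{\varkappa_n=j\}}\ \Big|\ D_n\Big]\to\pi_j\,\mathbf E\varphi(\sigma N).
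$$

By the first claim and $\sum_j\pi_j=1$, the conditional laws of $\varkappa_n$ are tight, so we may sum over $j$. ∎
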